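\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\perc}{\mathrm{perc}}
\newcommand{\BSC}{\mathsf{BSC}}
\newcommand{\etaKL}{\eta_{\rm KL}}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Replacement proofs of the information-percolation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The information-percolation bound of Polyanskiy and Wu controls the mutual information between two sets of labels, given noisy local observations, by connection probabilities in an independent percolation. We give short proofs of both versions of the bound by replacing noisy observations with erased ones.

For binary labels and binary symmetric channels, all observations are replaced at once. Flip noise and rescaled erasure noise have the same first two moments, so a multilinear estimator has the same mean squared error under both. This proof uses neither induction nor a data-processing inequality, and it also yields the $\chi^2$ bound of Abbe and Boix-Adser\`a. For arbitrary labels and channels, we replace only the observations that touch the open cluster. That proof keeps the one-channel inequality of the original and dispenses with its induction hypothesis, its case analysis and its percolation recursion.
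\end{abstract}

\tableofcontents

\section{Introduction}

Building on Evans and Schulman~\cite{ES99} and on their own bound for Bayesian networks~\cite{PW17}, Polyanskiy and Wu~\cite{PW20} bounded the information shared by labels on a graph in terms of a percolation, in which each observation is open with probability equal to its contraction coefficient. Concurrently, Abbe and Boix-Adser\`a~\cite{AB20} obtained a $\chi^2$ bound for binary labels and symmetric channels, whose proof they shortened in~\cite{AB19}. The proofs in~\cite{PW20,AB20} are inductions on the number of observations, which compare an information quantity with a connection probability one edge at a time.

Our starting point is an earlier argument of Abbe, Massouli\'e, Montanari, Sly and Srivastava~\cite{AMM18}. They simulate a binary symmetric channel with flip probability $\delta$ from an erasure channel, for which the percolation bound is evident. An exact simulation needs the bit to be delivered with probability $|1-2\delta|$, whereas the bound of~\cite{PW20,AB20} has $(1-2\delta)^2$. We observe that it is enough to match two moments, and that this can be done at $(1-2\delta)^2$.

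Section~\ref{sec:basic} uses this observation to prove the basic bound \cite[Theorem~1]{PW20}, by a method that is new as far as we know. Section~\ref{sec:gen} proves the general bound \cite[Theorem~2]{PW20} under its original hypotheses. There the gain is more modest: the proof shortens the original and is not independent of it. The two sections can be read separately, and neither assumes a result of~\cite{PW20}. Appendix~\ref{app:limit} contains a routine limit, and Appendix~\ref{app:compare} sets out what is borrowed and what is removed.

\section{Information--percolation bound (basic version): matching two moments}
\label{sec:basic}

We write $H$ for entropy, $I$ for mutual information and $h$ for the binary entropy function. For a family of random variables, $X_S$ stands for $(X_v)_{v\in S}$.

Let $G=(V,E)$ be a finite or countable simple graph. The labels $X_v$ are independent uniform signs. On each edge $e=(a,b)$ we observe
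\[
Y_e=X_aX_bZ_e,
\]
where the signs $Z_e$ are independent of each other and of the labels, and $\PP[Z_e=-1]=\delta$. Put $\theta=1-2\delta$. Independently of everything else, declare each edge open with probability $\theta^2$. Let $\perc_G(v,S)$ be the probability that the open cluster of $v$ meets $S$.

\begin{theorem}[\cite{PW20,AB20}]\label{thm:basic}
Let $v\in V$, $S\subset V$ and $m=\EE[X_v\mid X_S,Y_E]$. Then
\begin{equation}\label{eq:basic}
I(X_v;X_S,Y_E)\le \EE[m^2]\log 2\le \perc_G(v,S)\log 2.
\end{equation}
\end{theorem}

\begin{remark}
The proof allows $\delta$ to depend on the edge, once the useless edges with $\delta_e=\frac12$ are discarded. Any binary-input symmetric channel is equivalent to a $\BSC(\Delta_e)$ whose flip probability is random, independent of the input and revealed to the observer \cite[Lemma~4.28]{RU08}. Conditioning on the $\Delta_e$ and averaging gives~\eqref{eq:basic} with $e$ open with probability $\EE[(1-2\Delta_e)^2]$. This is the main theorem of~\cite{AB20}.
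\end{remark}

\begin{proof}
If $\theta=0$, all three terms equal $\mathbf 1_{\{v\in S\}}\log 2$. Otherwise set $\tilde Z_e=1/\theta$ on open edges and $\tilde Z_e=0$ on closed ones, and let $\tilde Y_e=X_aX_b\tilde Z_e$. Then
\[
\EE[\tilde Z_e]=\theta=\EE[Z_e],\qquad \EE[\tilde Z_e^2]=1=\EE[Z_e^2].
\]
Take any real function $g$ of finitely many of the signs $(X_S,Y_E)$, and write it as a multilinear polynomial. For fixed labels, $(X_v-g)^2$ has degree at most two in each of the independent noise variables. Hence
\begin{equation}\label{eq:match}
\EE\big[(X_v-g(X_S,Y_E))^2\big]=\EE\big[(X_v-g(X_S,\tilde Y_E))^2\big]\ge 1-\perc_G(v,S).
\end{equation}
For the inequality, condition on the open edges and suppose that the cluster of $v$ misses $S$. Negating the labels in this cluster preserves the law of $X_V$, fixes $(X_S,\tilde Y_E)$ and negates $X_v$. So the cross term has mean zero, and the square has mean at least $1$.

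The functions $g$ are dense in $L^2(X_S,Y_E)$, so the infimum of the left side of~\eqref{eq:match} is $1-\EE[m^2]$. This proves the second inequality in~\eqref{eq:basic}. The first is standard (cf.~\cite{EKPS00}): the mutual information is the mean of
\[
\log 2-h\Big(\frac{1+m}{2}\Big)=\log e\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}\le m^2\log 2.\qedhere
\]
\end{proof}

\subsection{Simple example of the replacement}

Let $G$ be a path of length $n$ from $u$ to $v$, and let $S=\{u\}$. The optimal estimator is $g=\theta^nX_u\prod_eY_e$. Evaluated at $\tilde Y_E$, it returns $X_v$ if all edges are open and $0$ otherwise. Thus~\eqref{eq:match} is an equality, and $\EE[m^2]=\theta^{2n}=\perc_G(v,S)$.

\section{General version: replacement along the cluster}
\label{sec:gen}

All alphabets are standard Borel. The contraction coefficient $\eta=\etaKL(P_{Y|X})$ is by definition the least constant such that $I(T;Y)\le\eta I(T;X)$ for every Markov chain $T\to X\to Y$ with channel $P_{Y|X}$. Suppose that $Y$ has law $P_{Y|X}$ given $(T,X,R)$. Applying the definition conditionally on $R$ and adding $I(T;R)$ to both sides, we get
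\begin{equation}\label{eq:sdpi}
I(T;R,Y)\le(1-\eta)\,I(T;R)+\eta\,I(T;R,X).
\end{equation}

Let $G=(V,W,E)$ be a finite or countable bipartite graph, and let $N(w)\subset V$ be the set of neighbors of $w\in W$. The labels $(X_v)_{v\in V}$ are independent and discrete, with arbitrary laws. Given the labels, the observations $(Y_w)_{w\in W}$ are independent, and $Y_w$ has law $P_{Y_w|X_{N(w)}}$. Independently of everything else, declare each $w$ open with probability $\eta_w=\etaKL(P_{Y_w|X_{N(w)}})$.

Fix $S_1,S_2\subset V$. The cluster $C\supset S_2$ consists of the vertices of $V$ joined to $S_2$ by a path whose $W$-vertices are all open. Put $\perc_G(S_1,S_2)=\EE|S_1\cap C|$.

\begin{theorem}[\cite{PW20}]\label{thm:gen}
With the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:gen}
I(X_{S_1};X_{S_2}\mid Y_W)\le\sum_{v\in S_1}\PP[v\in C]\,H(X_v)\le\perc_G(S_1,S_2)\sup_{v\in V}H(X_v).
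\end{equation}
\end{theorem}

\begin{proof}
Only the first inequality needs proof. Assume that $W$ and $H(X_{S_1})$ are finite; Appendix~\ref{app:limit} removes this restriction. For fixed sets $S\subset V$ and $U\subset W$, let
\[
J(S,U)=I(X_{S_1};X_S,Y_U).
\]
Explore the cluster, starting from $(S,U)=(S_2,W)$. As long as some $w\in U$ has a neighbor in $S$, take the first such $w$ in a fixed order, delete it from $U$ and, if it is open, add $N(w)$ to $S$. Given the earlier steps, $w$ is open with probability $\eta_w$. So~\eqref{eq:sdpi}, with $R=(X_S,Y_{U\setminus w})$, $X=X_{N(w)}$ and $Y=Y_w$, says exactly that a step does not decrease the mean of $J$.

After at most $|W|$ steps we stop at a pair $(C,U^*)$ in which no element of $U^*$ has a neighbor in $C$. For each value of this pair, $X_C$ is independent of $(X_{V\setminus C},Y_{U^*})$. Therefore
\[
J(C,U^*)=H(X_{S_1\cap C})+I(X_{S_1\setminus C};Y_{U^*})\le\sum_{v\in S_1\cap C}H(X_v)+I(X_{S_1};Y_W).
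\]
Taking expectations,
\[
I(X_{S_1};X_{S_2},Y_W)\le\EE[J(C,U^*)]\le\sum_{v\in S_1}\PP[v\in C]\,H(X_v)+I(X_{S_1};Y_W),
\]
which is~\eqref{eq:gen} by the chain rule.
\end{proof}

\begin{remark}\label{rem:stop}
Independence of the labels was used only after the exploration stopped. If we instead go on until $U$ is empty, the same steps show that $I(X_{S_1};X_{S_2},Y_W)$ can only grow when every channel is replaced by an erasure channel that reveals its input with probability $\eta_w$. This is the erasure case of the comparison theorem \cite[Theorem~3]{PW20}. So the percolation bound is that comparison, stopped early.
\end{remark}

\subsection{Simple example where moments cannot be matched}

The method of Section~\ref{sec:basic} does not extend directly to Theorem~\ref{thm:gen}. On a closed edge it replaces a function $g$ of the output by a number $c(g)$, which is linear in $g$ and does not depend on the input. Matching the moments, or even dominating the second one, requires
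\[
c(1)=1,\qquad (1-\eta)\,c(g)^2\le\EE[g(Y)^2\mid X=x]\quad\text{for all $g$ and $x$}.
\]
Let $Y$ be uniform on $\{1,\dots,k\}\setminus\{X\}$, with $k\ge3$. The coefficient $\eta$ is at most the largest total variation distance between two output laws \cite[Theorem~1]{PW17}, which is $\frac1{k-1}<1$. Taking $g=\mathbf 1_{\{x\}}$ forces $c(\mathbf 1_{\{x\}})=0$ for every $x$, and this contradicts $c(1)=1$.

\appendix

\section{Infinite graphs and infinite entropies}\label{app:limit}

We use the monotone convergence of mutual information \cite[Chapter~4]{PW25}: if the $\sigma$-fields $\sigma(A_n)$ increase and generate $\sigma(A)$, then $I(A_n;B)\uparrow I(A;B)$. Applying this under each conditional law gives the same statement for conditional mutual information.

Let $F\subset S_1$ and $W'\subset W$ be finite, and let $T=(T_v)_{v\in F}$, where $T_v$ is a finite-valued function of $X_v$. The proof of Theorem~\ref{thm:gen} applies unchanged with $T$ in place of $X_{S_1}$ and $W'$ in place of $W$. The cluster obtained from $W'$ is contained in $C$, and $H(T_v)\le H(X_v)$. Hence
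\[
I(T;X_{S_2},Y_{W'})-I(T;Y_{W'})\le\sum_{v\in S_1}\PP[v\in C]\,H(X_v).
\]
Both terms on the left are at most $H(T)<\infty$, so as $W'\uparrow W$ their difference tends to $I(T;X_{S_2}\mid Y_W)$. Letting $T$ increase to $X_{S_1}$ gives~\eqref{eq:gen} in general.

\section{Comparison with~\cite{PW20}}\label{app:compare}

\paragraph{The basic version.}
The proof in~\cite{PW20} combines the contraction coefficient of the binary symmetric channel, the chain rule and an induction on edges. Remark~1 of that paper points to a second route, through comparison with the erasure channel. That route needs the same coefficient and the tensorization of the less noisy order \cite[Proposition~14]{PW17}. Section~\ref{sec:basic} replaces all of these with the equality in~\eqref{eq:match}.

The ingredients of our argument are old. Percolation in the erasure model is used in~\cite{AMM18}. Exchanging independent variables with matching moments in a multilinear polynomial is Lindeberg's idea, as developed in~\cite{MOO10}. The correspondence between noise of correlation $\theta$ and random subsets of density $\theta^2$ is familiar in the analysis of Boolean functions~\cite{Sam16}. What we have not found elsewhere is their combination: evaluating the estimator at rescaled erasures to prove the percolation bound.

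\paragraph{The general version.}
Inequality~\eqref{eq:sdpi} is the step used in~\cite{PW17,PW20}, where it is traced to~\cite{ES99}. Our exploration treats the channels in an order that the induction of~\cite{PW20} would also follow. Exposing a cluster one bond at a time is standard, as in disagreement percolation~\cite{BM94}.

The difference lies in the quantity that is followed. Polyanskiy and Wu follow $I(X_{S_1};X_S\mid Y_U)$. At each step they convert it to unconditional information and back, and correct for the change in $I(X_{S_1};Y_U)$. They then match the result against a recursion for $\perc_G$, with separate arguments for $W=\emptyset$ and for the case where no observation touches $S_2$. We follow the unconditional information $J$, whose mean is monotone by~\eqref{eq:sdpi} alone, and subtract $I(X_{S_1};Y_W)$ once at the end. One evaluation of $J$ at the final pair replaces the two special cases. No recursion for $\perc_G$ is needed, because the exploration produces the cluster itself.

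\begin{thebibliography}{AMM+18}

\bibitem[AB19]{AB19}
E.~Abbe and E.~Boix-Adser\`a.
\newblock Subadditivity beyond trees and the chi-squared mutual information.
\newblock arXiv:1902.02431, 2019.

\bibitem[AB20]{AB20}
E.~Abbe and E.~Boix-Adser\`a.
\newblock An information-percolation bound for spin synchronization on general graphs.
\newblock {\em Ann. Appl. Probab.}, 30(3):1066--1090, 2020.

\bibitem[AMM+18]{AMM18}
E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly, and N.~Srivastava.
\newblock Group synchronization on grids.
\newblock {\em Math. Stat. Learn.}, 2018. arXiv:1706.08561.

\bibitem[BM94]{BM94}
J.~van~den Berg and C.~Maes.
\newblock Disagreement percolation in the study of Markov fields.
\newblock {\em Ann. Probab.}, 22(2):749--763, 1994.

\bibitem[EKPS00]{EKPS00}
W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman.
\newblock Broadcasting on trees and the Ising model.
\newblock {\em Ann. Appl. Probab.}, 10(2):410--433, 2000.

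\bibitem[ES99]{ES99}
W.~S. Evans and L.~J. Schulman.
\newblock Signal propagation and noisy circuits.
\newblock {\em IEEE Trans. Inf. Theory}, 45(7):2367--2373, 1999.

\bibitem[MOO10]{MOO10}
E.~Mossel, R.~O'Donnell, and K.~Oleszkiewicz.
\newblock Noise stability of functions with low influences: invariance and optimality.
\newblock {\em Ann. of Math.}, 171(1):295--341, 2010.

\bibitem[PW17]{PW17}
Y.~Polyanskiy and Y.~Wu.
\newblock Strong data-processing inequalities for channels and Bayesian networks.
\newblock In {\em Convexity and Concentration}, IMA Vol. Math. Appl. 161. Springer, 2017. arXiv:1508.06025.

\bibitem[PW20]{PW20}
Y.~Polyanskiy and Y.~Wu.
\newblock Application of information-percolation method to reconstruction problems on graphs.
\newblock {\em Math. Stat. Learn.}, 2020. Numbering follows arXiv:1806.04195.

\bibitem[PW25]{PW25}
Y.~Polyanskiy and Y.~Wu.
\newblock {\em Information Theory: From Coding to Learning}.
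\newblock Cambridge University Press, 2025.

\bibitem[RU08]{RU08}
T.~Richardson and R.~Urbanke.
\newblock {\em Modern Coding Theory}.
\newblock Cambridge University Press, 2008.

\bibitem[Sam16]{Sam16}
A.~Samorodnitsky.
\newblock On the entropy of a noisy function.
\newblock {\em IEEE Trans. Inf. Theory}, 62(10):5446--5464, 2016.

\end{thebibliography}

\end{document}
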